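\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the characterization of weak$^*$ lower semicontinuity for signed integral functionals on $\BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
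Bene\v{s}ov\'a, Kr\"omer and Kru\v{z}\'{\i}k showed that a signed integral functional of linear growth is weakly$^*$ lower semicontinuous on $\BV$ exactly when its integrand is quasiconvex and has quasi-sublinear growth from below at the boundary. We give a short proof of this theorem which quotes no earlier semicontinuity theorem for quasiconvex integrands. At the boundary, one cut-off replaces the decomposition of sequences. In the interior, one inequality on cubes and the singular value decomposition handle the regular and the singular part of the derivative together, without blow-up, Young measures or the rank-one theorem.
\end{abstract}

\section{Introduction}

The subject of this paper is the functional
\begin{equation}\label{defF}
 F(u):=\int_\Omega df(x,Du),\qquad u\in\BV(\Omega;\RR^M),
\end{equation}
where the real-valued measure $f(\cdot,Du)$ is defined by
\[
 df(x,Du):=f(x,\nabla u)\,dx+f^\infty\Big(x,\frac{dD^su}{d|D^su|}\Big)\,d|D^su|.
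\]
The set $\Omega\subset\RR^N$ is open and bounded, $Du=\nabla u\,\cL^N+D^su$ is the Lebesgue decomposition, and $f$ is a continuous integrand of linear growth with recession function $f^\infty$. We impose no sign on $f$ and no boundary values on $u$.

Our goal is a short proof of the characterization of weak$^*$ lower semicontinuity of $F$ due to Bene\v{s}ov\'a, Kr\"omer and Kru\v{z}\'{\i}k \cite{BKK}. For nonnegative quasiconvex integrands, lower semicontinuity goes back to Ambrosio and Dal Maso \cite{AD} and to Fonseca and M\"uller \cite{FM93}. Kristensen and Rindler \cite{KRa,KRb} allowed signed integrands, provided that the trace is fixed or a boundary term is added. These proofs use blow-up and Alberti's rank-one theorem \cite{Al}; Rindler \cite{Ri} later replaced the latter by a rigidity lemma for tangent measures. If the trace is free, quasiconvexity no longer suffices.

\begin{ex}[cf.~\cite{KRa,BKK}]
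Let $\Omega=(0,1)$, $f(x,\xi)=\xi$ and $u_n=\chi_{(0,1/n)}$. Then $u_n\wstar0$, but $F(u_n)=-1<F(0)$. As measures on $[0,1]$, the energies $f(\cdot,Du_n)$ converge to $-\delta_0$, a negative measure carried by the boundary.
\end{ex}

The condition which excludes this effect is the \emph{quasi-sublinear growth from below} of \cite{BKK}. Its sufficiency is proved there along the lines of \cite{Kro}. The sequence is split by a decomposition lemma, the energy is shown to be asymptotically additive along the pieces, the boundary pieces are compared with almost minimizers of auxiliary functionals, and the interior piece is handed to the theorem of \cite{KRb}. The same scheme is used in \cite{BaKK}.

We leave the sequence in one piece and split the \emph{limit} $\mu$ of the energy measures, which lives on $\overline\Omega$. It is enough to prove that
\begin{equation}\label{goal}
 \mu\ge f(\cdot,Du)\quad\text{on }\Omega,\qquad\qquad \mu\ge0\quad\text{on }\partial\Omega.
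\end{equation}
The second inequality takes one test function. It replaces the decomposition, the additivity and the auxiliary functionals. The first is essentially the theorem of Kristensen and Rindler, which we prove directly in about a page.

Several ideas are borrowed. Passing to the limit measure $\mu$ is the first step of the method of \cite{FM92}. Cutting off a concentrating sequence and using homogeneity is familiar from the study of concentrations in $W^{1,p}$; see \cite{FMP,Kru}. The closest precursors of the interior argument are the periodic gluing of one-directional maps in \cite{AD} and the observation in \cite{Ri} that a map whose derivative has constant polar is one-directional or affine. Lemma~\ref{lem:cube} can be read as a quantitative form of both that needs no distinction of cases. Mollification combined with area-strict convergence appears in related proofs in \cite{ADR,KRai}. To our knowledge, the use of Lemma~\ref{lem:cube} and of the singular value decomposition in place of blow-up is new. For necessity and for the reformulations of the boundary condition we follow \cite{BKK}, with some shortcuts.

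Section~\ref{sec:results} states the theorem, and Section~\ref{sec:variants} gives equivalent forms of the boundary condition, which are verified in the Appendix. Section~\ref{sec:avg} lists the standard facts we quote and proves the inequality on cubes. The theorem is proved in Section~\ref{sec:proof}.

\section{Main results}\label{sec:results}

As in \cite{BKK}, we write $\Omega\in E(\RR^N)$ if $\Omega$ is open and bounded and $\BV(\Omega;\RR^M)$ embeds compactly into $L^1(\Omega;\RR^M)$. Recall that $u_n\wstar u$ in $\BV$ if and only if $u_n\to u$ in $L^1$ and $\sup_n|Du_n|(\Omega)<\infty$ \cite[Proposition~3.13]{AFP}. Matrices carry the Euclidean norm, and $\fint$ denotes an average. The standing assumptions are
\begin{align}
 &f:\overline\Omega\times\RR^{M\times N}\to\RR\ \text{ is continuous},\tag{f:0}\label{f0}\\
 &|f(x,\xi)|\le C_f(1+|\xi|)\ \text{ for all }x,\xi,\tag{f:1}\label{f1}\\
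 &f^\infty(x,\xi):=\lim_{y\to x,\ \eta\to\xi,\ t\to+\infty}\frac{f(y,t\eta)}{t}\ \text{ exists for all }x\in\overline\Omega,\ \xi\ne0.\tag{f:2}\label{f2}
\end{align}
With $f^\infty(x,0):=0$, the function $f^\infty$ is continuous, and positively $1$-homogeneous in $\xi$.

\begin{defn}[w$^*$lsc]
$F$ is \emph{w$^*$lsc} if $F(u)\le\liminf_nF(u_n)$ whenever $u_n\wstar u$ in $\BV(\Omega;\RR^M)$.
\end{defn}

\begin{defn}[Quasiconvexity]
A continuous $g:\RR^{M\times N}\to\RR$ is \emph{quasiconvex} if $g(\xi)\le\fint_Ug(\xi+\nabla\psi)\,dy$ for all $\xi$ and all $\psi\in W_0^{1,\infty}(U;\RR^M)$. The choice of the bounded Lipschitz domain $U$ does not matter.
\end{defn}

Let $T_\delta(x_0)$ be the set of all $v\in W^{1,1}(\Omega;\RR^M)$ that vanish outside a compact subset of $B_\delta(x_0)$. These are the extensions by zero of the maps in $W^{1,1}(\Omega\cap B_\delta(x_0);\RR^M)$ that vanish near $\partial B_\delta(x_0)$. They are free on $\partial\Omega$.

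\begin{defn}[Quasi-sublinear growth from below]\label{def:qslb}
A continuous $g:\RR^{M\times N}\to\RR$ of linear growth is \emph{qslb at $x_0$} if each $\eps>0$ admits $\delta>0$ and $C\in\RR$ with
\[
 \int_{\Omega\cap B_\delta(x_0)}\big(g(\nabla v)+\eps|\nabla v|\big)\,dx\ge-C\qquad\text{for all }v\in T_\delta(x_0).
\]
\end{defn}

\begin{thm}[\cite{BKK}]\label{thm:main}
Suppose that $\Omega\in E(\RR^N)$ and that $f$ satisfies \eqref{f0}--\eqref{f2}. The functional \eqref{defF} is w$^*$lsc if and only if
\begin{enumerate}
\item[(i)] $f(x_0,\cdot)$ is quasiconvex for a.e.~$x_0\in\Omega$, and
\item[(ii)] $f(x_0,\cdot)$ is qslb at $x_0$ for every $x_0\in\partial\Omega$.
\end{enumerate}
Condition (ii) is unchanged if $f^\infty$ is substituted for $f$. For $\partial\Omega$ of class $C^1$, it is equivalent to requiring, at every $x_0\in\partial\Omega$, that
\begin{equation}\label{halfball}
 \int_{D_{x_0}}f^\infty(x_0,\nabla\psi)\,dy\ge0\qquad\text{for all }\psi\in W_0^{1,1}(B_1(0);\RR^M).
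\end{equation}
Here $D_{x_0}:=\{y\in B_1(0)\mid y\cdot\nu_{x_0}<0\}$, and $\nu_{x_0}$ is the outer normal at $x_0$.
\end{thm}

\begin{proof}[Idea of the proof]
We prove each inequality in \eqref{goal} up to an error, and then remove the error. Near a boundary point, (ii) gives $\mu\ge0$ up to an arbitrarily small term and a measure carried by $\Omega$. The latter is invisible on $\partial\Omega$.

In the interior, a map whose $i$-th component depends only on the $i$-th variable is affine plus periodic on every coordinate cube, so quasiconvexity applies to it. For general maps this gives $\mu\ge f(\cdot,Du)$ up to the off-diagonal entries of $Du$. The estimate holds in all orthonormal coordinates, and every matrix is diagonal in some of them.
\end{proof}

\section{Variants of quasi-sublinear growth from below}\label{sec:variants}

We shall use the boundary condition only in its homogeneous form:
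\begin{equation}\label{hom}
\begin{gathered}
 \text{for each $\eps>0$ there is $\delta>0$ such that}\\
 \int_\Omega\big(f^\infty(x_0,\nabla v)+\eps|\nabla v|\big)\,dx\ge0\qquad\text{for all }v\in T_\delta(x_0).
\end{gathered}
\end{equation}
Clearly $\delta$ may be decreased here. The next statement, proved in the Appendix, contains the last two assertions of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:variants}
Let $x_0\in\partial\Omega$.
\begin{enumerate}
\item[(a)] $f(x_0,\cdot)$ is qslb at $x_0$ $\iff$ $f^\infty(x_0,\cdot)$ is qslb at $x_0$ $\iff$ \eqref{hom} holds.
\item[(b)] If $\partial\Omega$ is of class $C^1$ near $x_0$, then \eqref{hom} $\iff$ \eqref{halfball}.
\end{enumerate}
\end{prop}

To compare $f$ with $f^\infty$, put $\hat f(x,t,\xi):=|t|f(x,\xi/|t|)$ for $t\ne0$ and $\hat f(x,0,\xi):=f^\infty(x,\xi)$. By \eqref{f0}--\eqref{f2}, $\hat f$ is continuous, and positively $1$-homogeneous in $(t,\xi)$. We apply its uniform continuity on $\overline\Omega\times\{|t|\le1,\ |\xi|\le1\}$ at the points $(1,\xi)/(1+|\xi|)$ and $(0,\xi)/(1+|\xi|)$. This gives, first, a function $\omega$ with $\omega(0+)=0$ such that
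\begin{equation}\label{mod}
 |f(x,\xi)-f(y,\xi)|\le\omega(r)(1+|\xi|)\qquad\text{if }|x-y|\le r.
\end{equation}
Second, it gives for each $\eps>0$ constants $\delta>0$ and $C_\eps$ such that
\begin{equation}\label{rec}
 |f(x,\xi)-f^\infty(y,\xi)|\le\eps|\xi|+C_\eps\qquad\text{if }|x-y|\le\delta.
\end{equation}

\section{Smoothing and averaging results}\label{sec:avg}

For $u\in\BV(\Omega;\RR^M)$, let $\gamma_u$ be the vector measure $(\cL^N,Du)$ on $\Omega$, extended by zero. Then $f(\cdot,Du)=\hat f\big(\cdot,\frac{d\gamma_u}{d|\gamma_u|}\big)|\gamma_u|$. We quote three standard facts.
\begin{enumerate}
\item[(A)] \emph{Reshetnyak's continuity theorem} \cite[Theorem~2.39]{AFP}. Let $\gamma_k\wstar\gamma$ be finite $\RR^d$-valued measures on an open set $U$, with $|\gamma_k|(U)\to|\gamma|(U)$. Then $\int G\big(x,\frac{d\gamma_k}{d|\gamma_k|}\big)\,d|\gamma_k|\to\int G\big(x,\frac{d\gamma}{d|\gamma|}\big)\,d|\gamma|$ for every bounded continuous $G$ on $U\times S^{d-1}$.
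\item[(B)] \emph{Smooth approximation} \cite[Lemma~1]{KRb}. If $\Omega$ is any bounded open set and $u\in\BV(\Omega;\RR^M)$, there are $w_k\in(C^\infty\cap W^{1,1})(\Omega;\RR^M)$ with $w_k\to u$ in $L^1$ and $|\gamma_{w_k}|(\Omega)\to|\gamma_u|(\Omega)$.
\item[(C)] Quasiconvex functions are convex along rank-one lines \cite[Proposition~5.41]{AFP}.
\end{enumerate}
By (A), the maps in (B) satisfy
\begin{equation}\label{smooth}
 \int_\Omega g(x,\nabla w_k)\,dx\to\int_\Omega dg(x,Du)\qquad\text{for every $g$ with \eqref{f0}--\eqref{f2}}.
\end{equation}
If (i) holds, then by continuity $f(x,\cdot)$ is quasiconvex for every $x\in\overline\Omega$. By (C) and \eqref{f1}, its slopes in each matrix entry lie in $[-C_f,C_f]$. Hence, with $L:=C_f\sqrt{MN}$,
\begin{equation}\label{lip}
 f(x,\cdot)\text{ and }f^\infty(x,\cdot)\text{ are $L$-Lipschitz for every }x\in\overline\Omega.
\end{equation}
We also recall that a quasiconvex $g$ satisfies
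\begin{equation}\label{per}
 g(A)\le\fint_Qg(A+\nabla\psi)\,dz\qquad\text{if $\psi$ is Lipschitz and periodic with a cube $Q$ as cell}.
\end{equation}
To see this, test on $kQ$ with $\min\{1,\dist(\cdot,\partial(kQ))\}\psi$ and let $k\to\infty$.

A \emph{frame} is a pair of orthonormal bases, $(a_i)$ of $\RR^M$ and $(e_j)$ of $\RR^N$. Given a frame, we write $v^i:=v\cdot a_i$, $z_j:=z\cdot e_j$ and $\xi_{ij}:=a_i\cdot\xi e_j$, and we put
\[
 [\xi]:=\sum_{i\ne j}|\xi_{ij}|,\qquad Q_h:=\{z\mid\max_j|z_j|<h\},\qquad\rho_h:=\frac{\chi_{Q_h}}{|Q_h|}.
\]
Further, $P_iz:=z_ie_i$ for $i\le N$, and $P_iz:=0$ for $i>N$. The measures $\rho_h*\gamma_u$ converge weakly$^*$ to $\gamma_u$ as $h\to0$, and their total variation does not exceed that of $\gamma_u$. So (A) applies on $\RR^N$ and gives
\begin{equation}\label{moll}
 \int_\Omega\varphi(x)f(x,\rho_h*Du)\,dx\underset{h\to0}{\longrightarrow}\int_\Omega\varphi\,df(x,Du)\qquad\text{for }\varphi\in C_c(\Omega).
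\end{equation}

The following lemma is Jensen's inequality with an error that contains no derivatives.

\begin{lem}\label{lem:cube}
Let $g$ be quasiconvex and $L$-Lipschitz. For every frame and all $v\in C^1(\overline Q_h;\RR^M)$,
\[
 g\Big(\fint_{Q_h}\nabla v\,dz\Big)\le\fint_{Q_h}g(\nabla v)\,dz+\frac{2LN}{h}\sum_{i=1}^M\fint_{\partial Q_h}|v^i(z)-v^i(P_iz)|\,d\cH^{N-1}(z).
\]
\end{lem}

\begin{proof}
Define $w$ by $w^i(z):=v^i(P_iz)$. Let $A$ be the diagonal matrix with $A_{ii}:=\big(v^i(he_i)-v^i(-he_i)\big)/(2h)$ for $i\le\min\{M,N\}$. Then $w(z)-Az$ takes equal values on opposite faces of $Q_h$. Put
\[
 v_k:=v+\zeta_k(w-v),\qquad\zeta_k:=\big(1-k\dist(\cdot,\partial Q_h)\big)^+.
\]
Since $v_k=w$ on $\partial Q_h$, the map $v_k(z)-Az$ has a periodic Lipschitz extension. Thus $\fint_{Q_h}\nabla v_k=A$, and \eqref{per} gives
\[
 g\Big(\fint_{Q_h}\nabla v_k\,dz\Big)\le\fint_{Q_h}g(\nabla v_k)\,dz.
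\]
Replacing $v_k$ by $v$ changes each side by at most $L\fint_{Q_h}|\nabla(v_k-v)|$. Moreover,
\[
 \int_{Q_h}|\nabla(v_k-v)|\le\int_{Q_h}\zeta_k|\nabla(w-v)|+k\int_{Q_h\cap\{\zeta_k>0\}}|w-v|
 \underset{k\to\infty}{\longrightarrow}\int_{\partial Q_h}|w-v|\,d\cH^{N-1}.
\]
The claim follows because $\cH^{N-1}(\partial Q_h)/|Q_h|=N/h$.
\end{proof}

\section{A characterization of weak$^*$ lower semicontinuity}\label{sec:proof}

In the next two propositions, $\Omega$ is any bounded open set. We consider maps $u_n\in(C^\infty\cap W^{1,1})(\Omega;\RR^M)$ with $u_n\wstar u$ in $\BV$, and finite measures $\mu,\lambda$ on $\overline\Omega$ such that
\begin{equation}\label{limits}
 \int_\Omega\varphi f(x,\nabla u_n)\,dx\to\int_{\overline\Omega}\varphi\,d\mu,\qquad
 \int_\Omega\varphi|\nabla u_n|\,dx\to\int_{\overline\Omega}\varphi\,d\lambda
 \qquad\text{for all }\varphi\in C(\overline\Omega).
\end{equation}
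The maps $w_n$ are the approximations of $u$ from (B).

\begin{prop}[Boundary]\label{prop:bd}
If (i) and (ii) hold, then $\mu\ge0$ on $\partial\Omega$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and $x_0\in\partial\Omega$. By Proposition~\ref{prop:variants}(a), we can choose $\delta$ as in both \eqref{hom} and \eqref{rec}. The function $g:=f^\infty(x_0,\cdot)+\eps|\cdot|$ is positively $1$-homogeneous and, by \eqref{lip}, $(L+\eps)$-Lipschitz. For $0\le\varphi\in C_c^1(B_\delta(x_0))$, we test \eqref{hom} with $\varphi(u_n-w_n)\in T_\delta(x_0)$:
\[
 0\le\int_\Omega g\big(\nabla(\varphi(u_n-w_n))\big)\,dx
 \le\int_\Omega\varphi\,g(\nabla u_n)\,dx+(L+\eps)\int_\Omega\big(\varphi|\nabla w_n|+|\nabla\varphi||u_n-w_n|\big)\,dx.
\]
By \eqref{rec}, $g(\xi)\le f(x,\xi)+2\eps|\xi|+C_\eps$ for $x\in\Omega\cap B_\delta(x_0)$. Letting $n\to\infty$ with \eqref{limits} and \eqref{smooth}, we obtain
\[
 0\le\int_{\overline\Omega}\varphi\,d(\mu+2\eps\lambda)+\int_\Omega\varphi\,d\tau,\qquad\tau:=C_\eps\cL^N+(L+\eps)|Du|.
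\]
So the measure $\mu+2\eps\lambda+\chi_\Omega\tau$ is nonnegative on $B_\delta(x_0)$. Its last term vanishes on $\partial\Omega$, whence $\mu+2\eps\lambda\ge0$ on $\partial\Omega\cap B_\delta(x_0)$. Finitely many such balls cover $\partial\Omega$, so $\mu+2\eps\lambda\ge0$ on $\partial\Omega$. Now let $\eps\to0$.
\end{proof}

\begin{prop}[Interior]\label{prop:int}
If (i) holds, then $\mu\ge f(\cdot,Du)$ on $\Omega$.
\end{prop}

\begin{proof}
We first show that, for every frame,
\begin{equation}\label{offdiag}
 f(\cdot,Du)\le\mu+2LN\,[Du]\qquad\text{as measures on }\Omega,
\end{equation}
where $[Du]:=\sum_{i\ne j}|(Du)_{ij}|$. Let $0\le\varphi\in C_c(\Omega)$, and let $h$ be so small that $\supp\varphi+\overline Q_h\subset\Omega$. For $x\in\supp\varphi$, apply Lemma~\ref{lem:cube} to $g=f(x,\cdot)$ and $v=u_n(x+\cdot)$. In the first term on the right, replace $f(x,\cdot)$ by $f(x+z,\cdot)$ using \eqref{mod}. Multiplying by $\varphi(x)$ and integrating, we get
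\begin{equation}\label{avg}
 \int_\Omega\varphi f(x,\rho_h*\nabla u_n)\,dx
 \le\int_\Omega(\rho_h*\varphi)f(x,\nabla u_n)\,dx+c\,\omega(\sqrt Nh)+2LN\,R_h(u_n),
\end{equation}
where $c:=\|\varphi\|_\infty\sup_n\int_\Omega(1+|\nabla u_n|)\,dx$ and
\[
 R_h(v):=\frac1h\sum_{i=1}^M\fint_{\partial Q_h}\int_\Omega\varphi(x)\,|v^i(x+z)-v^i(x+P_iz)|\,dx\,d\cH^{N-1}(z).
\]

The segment from $P_iz$ to $z$ lies in $\overline Q_h$, and $z-P_iz=\sum_{j\ne i}z_je_j$ with $|z_j|\le h$. Integrating along this segment shows that, for smooth $v$,
\[
 R_h(v)\le\int_\Omega\varphi_h\,[\nabla v]\,dx,\qquad\text{where }\varphi_h(x):=\max_{x+\overline Q_h}\varphi.
\]
For fixed $h$, the seminorm $R_h$ is continuous on $L^1(\Omega;\RR^M)$. Hence, by \eqref{smooth},
\[
 \lim_nR_h(u_n)=R_h(u)=\lim_nR_h(w_n)\le\int_\Omega\varphi_h\,d[Du].
\]
Also, $\rho_h*\nabla u_n\to\rho_h*Du$ in $L^1(\supp\varphi)$, because the derivative can be moved onto $\rho_h$ and $D\rho_h$ is a finite measure. In view of \eqref{lip} and \eqref{limits}, the limit of \eqref{avg} as $n\to\infty$ therefore gives
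\[
 \int_\Omega\varphi f(x,\rho_h*Du)\,dx\le\int_\Omega\rho_h*\varphi\,d\mu+c\,\omega(\sqrt Nh)+2LN\int_\Omega\varphi_h\,d[Du].
\]
As $h\to0$, both $\rho_h*\varphi$ and $\varphi_h$ tend to $\varphi$ uniformly. With \eqref{moll}, this proves \eqref{offdiag}.

It remains to choose the frame. Let $p$, $m$ and $\xi$ be the densities of $f(\cdot,Du)$, $\mu$ and $Du$ with respect to $\sigma:=\cL^N+|Du|+|\mu|$ on $\Omega$. Fix a countable dense set of frames. By \eqref{offdiag}, for $\sigma$-a.e.~$x$ we have
\[
 p(x)\le m(x)+2LN\,[\xi(x)]
\]
for all frames in this set, and hence for all frames by continuity. The singular value decomposition of $\xi(x)$ provides a frame in which $[\xi(x)]=0$. Thus $p\le m$ holds $\sigma$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:variants}, only the characterization by (i) and (ii) is left to prove.

\smallskip\noindent
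\emph{Step 1} (Necessity). Let $F$ be w$^*$lsc. Take $x_0\in\Omega$, $\xi\in\RR^{M\times N}$ and $\psi\in W_0^{1,\infty}(Y;\RR^M)$, where $Y:=(0,1)^N$, and extend $\psi$ periodically. Put $u(x):=\xi x$. For small $r>0$, let $u_n(x):=u(x)+\frac rn\psi\big(\frac nr(x-x_0)\big)$ on $x_0+rY$, and $u_n:=u$ elsewhere. Then $u_n\wstar u$, so
\[
 0\le\lim_n\big(F(u_n)-F(u)\big)=\int_{x_0+rY}\int_Y\big(f(x,\xi+\nabla\psi(y))-f(x,\xi)\big)\,dy\,dx.
\]
Dividing by $r^N$ and letting $r\to0$ gives (i).

Suppose that (ii) fails. Then \eqref{hom} fails at some $x_0\in\partial\Omega$, so there are $\eps>0$ and $v_n\in T_{1/n}(x_0)$ with
\[
 \int_\Omega f^\infty(x_0,\nabla v_n)\,dx<-2\eps\|\nabla v_n\|_{L^1}.
\]
By homogeneity we may assume that $\|v_n\|_{L^1}+\|\nabla v_n\|_{L^1}=1$. The sequence tends to $0$ a.e., and it is precompact in $L^1$ because $\Omega\in E(\RR^N)$. Hence $v_n\wstar0$ and $\|\nabla v_n\|_{L^1}\to1$. For large $n$, \eqref{rec} and \eqref{f1} yield
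\[
 F(v_n)-F(0)\le-\eps\|\nabla v_n\|_{L^1}+(C_\eps+C_f)|B_{1/n}(x_0)|\to-\eps,
\]
a contradiction.

\smallskip\noindent
\emph{Step 2} (Sufficiency). Assume (i) and (ii), and let $u_n\wstar u$. By (B) and \eqref{smooth}, each $u_n$ can be replaced by a map in $C^\infty\cap W^{1,1}$ at $L^1$-distance less than $1/n$, in such a way that $F(u_n)$ and $|Du_n|(\Omega)$ change by less than $1/n$. Pass to a subsequence along which $F(u_n)$ tends to its lower limit and \eqref{limits} holds. Propositions~\ref{prop:bd} and~\ref{prop:int} then give
\[
 \lim_nF(u_n)=\mu(\overline\Omega)=\mu(\Omega)+\mu(\partial\Omega)\ge F(u).\qedhere
\]
\end{proof}

\begin{rem}
As in \cite{BKK}, the compact embedding is needed only for the necessity of (ii). Sufficiency holds on every bounded open set.
\end{rem}

\begin{rem}
If one quotes \cite[Theorem~2]{KRb}, as is done in \cite{BKK}, then Lemma~\ref{lem:cube} is not needed. Proposition~\ref{prop:int} follows by applying that theorem to $\varphi f$ on balls $B\Subset\Omega$, with $0\le\varphi\in C_c(B)$, so that its boundary term vanishes. The proof of sufficiency then reduces to Proposition~\ref{prop:bd} and Step~2.
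\end{rem}

\appendix

\section{Proof of Proposition~\ref{prop:variants}}

(a) By \eqref{rec} with $x=y=x_0$, exchanging $f(x_0,\cdot)$ and $f^\infty(x_0,\cdot)$ in Definition~\ref{def:qslb} only doubles $\eps$ and changes $C$. This is the first equivalence. For $f^\infty(x_0,\cdot)$, we may replace $v$ by $tv$, divide by $t$ and let $t\to\infty$. This removes $C$ and gives \eqref{hom}. The converse is trivial.

\smallskip\noindent
(b) Translate so that $x_0=0$, and put $\nu:=\nu_{x_0}$, $H:=\{y\mid y\cdot\nu<0\}$ and $g_\eps:=f^\infty(0,\cdot)+\eps|\cdot|$. Near $0$, the set $\Omega$ is given by $x\cdot\nu<\beta(x')$, where $x':=x-(x\cdot\nu)\nu$ and $\beta$ is a $C^1$ function on $\nu^\perp$ with $\beta(0)=0$ and $\nabla\beta(0)=0$. The shear $\Phi(y):=y+\beta(y')\nu$ is a volume-preserving $C^1$ diffeomorphism with $\Phi(0)=0$ and $\nabla\Phi(0)=I$. Near $0$, it maps $H$ onto $\Omega$.

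By continuity and homogeneity, $g_\eps(\xi A)\le g_{2\eps}(\xi)$ for all $\xi$ once $A$ is close enough to $I$. Consequently, if $\psi\in W^{1,1}(H;\RR^M)$ vanishes outside a small enough ball around $0$ and $v=\psi\circ\Phi^{-1}$, then
\[
 \int_\Omega g_\eps(\nabla v)\,dx\le\int_Hg_{2\eps}(\nabla\psi)\,dy
 \qquad\text{and}\qquad
 \int_Hg_\eps(\nabla\psi)\,dy\le\int_\Omega g_{2\eps}(\nabla v)\,dx.
\]
So \eqref{hom} holds for $\Omega$ if and only if it holds with $H$ in place of $\Omega$.

On $H$, the inequality in \eqref{hom} is invariant under dilations. We may thus take $\delta=1$ for every $\eps$, and then let $\eps\to0$. Hence \eqref{hom} is equivalent to $\int_{D_{x_0}}f^\infty(0,\nabla\psi)\,dy\ge0$ for all $\psi\in W^{1,1}(H;\RR^M)$ that vanish outside a compact subset of $B_1(0)$. By even reflection, these maps are exactly the restrictions of the compactly supported maps in $W^{1,1}(B_1(0);\RR^M)$. The latter are dense in $W_0^{1,1}(B_1(0);\RR^M)$, and the integral is continuous on $W^{1,1}$. The condition is therefore equivalent to \eqref{halfball}.\qed

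\end{document}
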